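\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{parskip}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\gst}{g_{\mathrm{st}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Random Polygons and Slice Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
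For Gaussian and equilateral random polygons, we prove that the expected ratio of the smooth slice genus to the Seifert genus tends to zero. Baader, Kjuchukova, Lewark, Misev, and Ray established this for two-bridge knots and expected it to hold for all knots. Our result confirms their expectation in two classical models in which every knot occurs. With high probability, a polygon with $n$ edges has Seifert genus at least a constant times $n$, has slice genus $o(n)$, and is not slice. Finally, the slice genus of an arbitrary knot with $n$ crossings differs from its stable slice genus by $o(n)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We compare the surfaces that a long random knot bounds in $S^3$ and in $B^4$. Our main result shows that almost all of its genus disappears in the fourth dimension.

\subsection{Random polygons and their genera}

Let $\lambda$ be either the standard Gaussian measure on $\R^3$ or the uniform measure on the unit sphere. Take independent steps $\xi_1,\ldots,\xi_n$ with law $\lambda$, and condition them to have sum zero. The closed polygon with vertices
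\[
 X_i=\xi_1+\cdots+\xi_i,\qquad 0\leq i\leq n,
\]
is the \emph{Gaussian} or \emph{equilateral random polygon}. It is almost surely embedded, and we write $K_n$ for its oriented knot type. Every knot type has positive probability once $n$ is large. See Even-Zohar \cite{EZ17} for a survey of these and other models.

Write $g_3$ for the Seifert genus and $g_4$ for the smooth slice genus. Then $g_4\leq g_3$, and we set $g_4/g_3=1$ for the unknot.

\begin{theorem}\label{thm:main}
In either model there are constants $c,C>0$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $\E\,g_4(K_n)\leq Cn(\log n)^{-1/110}$ for all large $n$.
 \item $\PP\bigl(g_3(K_n)\geq cn\bigr)\to1$ as $n\to\infty$.
 \item $\PP\bigl(g_4(K_n)\leq t\bigr)\leq C(t+1)n^{-1/2}+o(1)$, uniformly in $t\geq0$.
\end{enumerate}
Consequently,
\[
 \lim_{n\to\infty}\E\left[\frac{g_4(K_n)}{g_3(K_n)}\right]=0,
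\]
and the probability that $K_n$ is slice tends to zero.
\end{theorem}

Baader--Kjuchukova--Lewark--Misev--Ray \cite[Theorem~1]{BKLMR} prove that the average of $g_4/g_3$ over two-bridge knots tends to zero. They propose the same question for wider classes, such as alternating knots or all knots, and expect the same answer. Cohen--Lowrance--Madras--Raanes \cite{CLMR} obtain the bound $O(m/\log m)$ for the average slice genus of two-bridge knots with $m$ crossings.

An average over all knots requires a choice of measure. Theorem~\ref{thm:main} settles the question for the two polygon measures. It does not settle it for the uniform measure on knot types of a given crossing number, or on alternating knots.

For random polygons, Diao--Pippenger--Sumners \cite{DPS94} and Diao \cite{Dia95} prove that the knotting probability tends to one by finding small knotted summands. Parts \textup{(ii)} and \textup{(iii)} refine their method. The main assertion is \textup{(i)}. The only earlier upper bound known to us comes from planar projections, whose average number of crossings in the equilateral model is $\frac3{16}n\log n+O(n)$ \cite{DDKMS03}. We have not optimized the exponent in \textup{(i)}.

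The argument of \cite{BKLMR} cuts a two-bridge diagram into short pieces, replaces the knot by their connected sum, and cancels inverse summands. We follow this outline. A two-bridge diagram can be cut anywhere along four strands, whereas different portions of a random polygon pass through one another. Our second result shows that the polygon is nevertheless close, in cobordism distance, to a connected sum.

Fix $k\geq2$ and put $N=\lfloor n/k\rfloor$. For $1\leq i\leq N$, the $i$th \emph{block} is the path with vertices $X_{(i-1)k},\ldots,X_{ik}$. Its \emph{chord} is the segment from $X_{ik}$ back to $X_{(i-1)k}$. Let $J_i$ be the oriented knot formed by the block and its chord. For a knot $J$, write $-J$ for its mirror image with reversed orientation.

\begin{theorem}\label{thm:blocks}
Let $\ell\geq2$ be a power of two, let $k=\ell^{55}$, and suppose $n\geq k^2$. Then
\[
 \E\,g_4\bigl(K_n\#(-J_1)\#\cdots\#(-J_N)\bigr)\leq\frac{Cn}{\ell},
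\]
where $C$ is independent of $\ell$ and $n$.
\end{theorem}

The proof uses three scales. Keeping only every $\ell$th vertex gives a coarse polygon whose expected unknotting number is $O(n/\ell)$. We then restore the deleted vertices inside the cubes of a grid of side $\ell^7$, one cube at a time. Up to an error controlled by the strands crossing the walls, the effect on the concordance class depends only on the contents of the cube. Most of the polygon lies in cubes visited by a single block, and there the same change occurs in $K_n$ and in one of the $J_i$. Baader \cite{Baa11} uses a related decomposition of space by saddle moves to study long orbits of vector fields.

Reversing the order of the steps in a block preserves the law of the polygon and replaces $J_i$ by $-J_i$. The summands therefore cancel in pairs, apart from a remainder of order $\sqrt n$ when $k$ is fixed.

The estimate for coarse polygons also gives the order of the unknotting number $u(K_n)$.

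\begin{corollary}\label{cor:unknotting}
In either model, $\E\,u(K_n)\leq Cn$ and $\PP\bigl(u(K_n)\geq cn\bigr)\to1$.
\end{corollary}

\subsection{Stable slice genus and crossing number}

Cutting a knot into small summands has a deterministic consequence as well. Livingston \cite{Liv10} defines the \emph{stable slice genus} by
\[
 \gst(K)=\lim_{q\to\infty}\frac{g_4(qK)}q,
\]
where $qK$ is the connected sum of $q$ copies of $K$. It vanishes on knots of finite concordance order. Miller \cite{Mil22} constructs such knots with arbitrarily large slice genus, so the difference $g_4-\gst$ is unbounded. It is always small compared with the size of a diagram.

\begin{theorem}\label{thm:stable}
For every $\varepsilon>0$ there is $n_0$ such that each knot $K$ having a diagram with $n\geq n_0$ crossings satisfies
\[
 0\leq g_4(K)-\gst(K)\leq\varepsilon n.
\]
In particular, knots of finite concordance order with $n$ crossings have slice genus $o(n)$.
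\end{theorem}

Here a planar separator takes the place of the cubical grid. It reduces the problem to a finitely generated subgroup of the concordance group, on which the limit defining $\gst$ is uniform.

\subsection*{Conventions and organization}

Knots are oriented, and surfaces and concordances are smooth. We round corners without comment. The letters $c$ and $C$ denote positive constants that may change between occurrences; they do not depend on $n$ or on the scales $\ell$, $r$, and $k$. Polygons are assumed to have sufficiently many edges, and their steps are indexed cyclically.

Section~\ref{sec:moves} records the two topological moves that we use. Section~\ref{sec:contacts} estimates contacts between different parts of a random polygon and unknots the coarse polygons. Section~\ref{sec:blocks} proves Theorem~\ref{thm:blocks} and the upper bound on slice genus. Section~\ref{sec:lower} supplies the lower bounds, and Section~\ref{sec:stable} proves Theorem~\ref{thm:stable}. Section~\ref{sec:examples} illustrates the cancellation and its limits.

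\section{Saddle moves and crossing changes}\label{sec:moves}

All our upper bounds come from explicit sequences of saddle moves and crossing changes. We first fix notation for the resulting estimates.

\subsection{The slice genus norm}

We use the same symbol for a knot and its concordance class, write connected sum additively, and put $\|K\|=g_4(K)$. This is a norm on the concordance group: it is subadditive and satisfies $\|-K\|=\|K\|$.

Suppose that two knots $K$ and $K'$ are related by $s$ oriented saddle moves. The trace is a connected cobordism with Euler characteristic $-s$, so
\begin{equation}\label{eq:saddles}
 \|K-K'\|\leq s/2.
\end{equation}
A crossing change is realized by two saddle moves. Hence knots related by $q$ crossing changes satisfy $\|K-K'\|\leq q$.

\subsection{Deleting vertices and exchanging tangles}

Points of $\R^3$ are \emph{in general position} if no four of them are coplanar. A polygon with at least three vertices chosen from such a set is embedded. The \emph{triangle} of a vertex is the convex hull of that vertex and its two neighbors. Deleting vertices whose triangles meet no other edge is a standard way to simplify polygonal knots \cite{KM91}. We need to allow intersections.

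\begin{lemma}\label{lem:delete}
Consider a polygon with at least four vertices in general position. If $q$ edges pierce the triangle of a vertex, then deleting that vertex changes the knot by at most $q$ crossing changes.
\end{lemma}

\begin{proof}
Each of these edges meets the triangle transversely in one interior point. Move the two sides at the vertex across the triangle onto the third side, sweeping each interior point once and passing the $q$ intersection points at different times. Each passage is a crossing change, and the rest of the motion is an isotopy.
\end{proof}

The second move shows that the effect of replacing a tangle is nearly independent of its surroundings. Let $B\subset S^3$ be a ball with $b>0$ signed points on its boundary. Let $T_0,T_1$ be oriented tangles in $B$, and let $U_0,U_1$ be oriented tangles in the complementary ball, all with these endpoints.

\begin{lemma}\label{lem:exchange}
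If the four unions $K_{ij}=U_i\cup T_j$ are oriented knots, then
\[
 \bigl\|(K_{01}-K_{00})-(K_{11}-K_{10})\bigr\|\leq b+1.
\]
\end{lemma}

\begin{proof}
Half of the boundary points have each sign. Join them in pairs of opposite sign by $b/2$ disjoint arcs in $\partial B$. Thickening the arcs in the direction normal to $\partial B$ gives $b/2$ oriented saddle moves. They turn $K_{ij}$ into a split link $\widehat U_i\sqcup\widehat T_j$, where $\widehat U_i$ depends only on $i$ and $\widehat T_j$ only on $j$.

One further saddle separates a connected sum into its two summands. Thus each of $K_{01}\#K_{10}$ and $K_{00}\#K_{11}$ is related by $b+1$ saddle moves to
\[
 \widehat U_0\sqcup\widehat U_1\sqcup\widehat T_0\sqcup\widehat T_1.
\]
Now apply \eqref{eq:saddles}.
\end{proof}

\section{Contacts between arcs}\label{sec:contacts}

To apply Lemma~\ref{lem:delete}, we must count the edges that come near a given part of the polygon. We show that, at every scale, an arc is in contact with a bounded expected number of other arcs of the same scale.

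\subsection{Comparison with the free walk}

Write $\PP^0$ and $\E^0$ for probability and expectation when the steps are independent and unconditioned. Let $S_m$ be the sum of $m$ such steps. For $m\geq4$ its characteristic function is integrable, so it has a bounded continuous density $f_m$. By the local limit theorem \cite[Theorem~19.1]{BR76}, the density of $S_m/\sqrt m$ converges uniformly to a nondegenerate Gaussian density. Therefore
\begin{equation}\label{eq:density}
 \sup f_m\leq Cm^{-3/2}\quad(m\geq4),\qquad f_n(0)\geq cn^{-3/2}\quad(n\text{ large}).
\end{equation}
We also have
\begin{equation}\label{eq:moments}
 \E^0\max_{i\leq m}|S_i|^3\leq Cm^{3/2},\qquad \E^0|S_m|^{-1}\leq Cm^{-1/2},
\end{equation}
the second for $m\geq4$. The first follows from Doob's inequality and $\E^0|S_m|^4\leq Cm^2$. For the second, use \eqref{eq:density} on the ball of radius $\sqrt m$ and the trivial bound outside it.

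The law of the polygon is invariant under permutations of the steps. Any $m\leq n-4$ of the steps have joint density
\begin{equation}\label{eq:marginal}
 \frac{f_{n-m}(-x_1-\cdots-x_m)}{f_n(0)}
\end{equation}
with respect to $\lambda^m$.

\begin{lemma}\label{lem:free}
If a nonnegative random variable $F$ depends on a fixed set of at most $3n/4$ steps, then $\E F\leq C\,\E^0F$. Almost surely, the vertices $X_0,\ldots,X_{n-1}$ are in general position.
\end{lemma}

\begin{proof}
By \eqref{eq:density}, the density \eqref{eq:marginal} is bounded by a constant when $m\leq3n/4$. This proves the first assertion.

Four vertices divide the polygon into four paths. Omit a path with the most steps. The other three contain at most $3n/4$ steps in total. Under $\PP^0$, their displacement vectors are independent, rotation-invariant, and almost surely nonzero. They are therefore almost surely linearly independent, and the first assertion transfers this to the polygon.
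\end{proof}

\subsection{Dyadic arcs and their hulls}

For $j\geq0$, cut the polygon at the vertices $X_i$ with $0\leq i<n$ and $2^j\mid i$. The resulting paths are the \emph{arcs of level $j$}. There are $n_j=\lceil n/2^j\rceil$ of them, and all except possibly the last have $2^j$ steps. Let $H(I)$ be the convex hull of an arc $I$. For two arcs of the same level, let $d(I,I')$ be their distance in the cyclic ordering of these arcs.

\begin{lemma}\label{lem:contact}
For distinct arcs $I,I'$ of the same level and $\rho\geq0$,
\[
 \PP\bigl(\dist(H(I),H(I'))\leq\rho\bigr)\leq C(1+\rho)^3\,d(I,I')^{-3/2}.
\]
\end{lemma}

\begin{proof}
Let $j$ be the level and put $d=d(I,I')$. We may assume $d\geq8$, so that $n_j\geq16$. One of the two gaps between $I$ and $I'$ consists of $d-1$ arcs and has $m\geq(d-2)2^j$ steps. Together with $I$ and $I'$, it has at most
\[
 (d+1)2^j\leq(n_j/2+1)2^j\leq\tfrac34(n_j-1)2^j\leq\tfrac34n
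\]
steps. By Lemma~\ref{lem:free}, it suffices to work with the free walk.

If the hulls are within distance $\rho$, then the displacement across this gap has length at most $\rho+\diam I+\diam I'$. The displacement is independent of the steps in $I$ and $I'$. By \eqref{eq:density} and \eqref{eq:moments}, the probability is at most
\[
 Cm^{-3/2}\,\E^0(\rho+\diam I+\diam I')^3
 \leq C(d\,2^j)^{-3/2}(\rho+2^{j/2})^3,
\]
which gives the stated bound.
\end{proof}

The \emph{degree} $\deg I$ is the number of arcs $I'$ of the same level, including $I$ itself, for which $H(I)\cap H(I')\neq\varnothing$. In the next lemma the event may also depend on auxiliary random choices.

\begin{lemma}\label{lem:degree}
For every arc $I$ and every event $A$,
\[
 \E[\one_A\deg I]\leq C\,\PP(A)^{1/3}.
\]
In particular, $\E\deg I\leq C$.
\end{lemma}

\begin{proof}
Let $D$ be a positive integer. At most $2D+1$ arcs satisfy $d(I,I')\leq D$, and there are at most two arcs at each greater distance. Lemma~\ref{lem:contact} with $\rho=0$ gives
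\[
 \E[\one_A\deg I]\leq(2D+1)\PP(A)+CD^{-1/2}.
\]
If $\PP(A)>0$, take $D=\lceil\PP(A)^{-2/3}\rceil$.
\end{proof}

\subsection{Coarse polygons and unknotting}

To \emph{straighten} an arc is to replace it by the segment joining its endpoints. Let $h$ be the largest level with at least three arcs. For $j\leq h$, let $P_j$ be the polygon obtained by straightening all arcs of level $j$. Thus $P_0$ is the original polygon.

Suppose that the block length is $k=2^b$ with $b\leq h$. For $j<b$, let $J_{i,j}$ be obtained from the polygon $J_i$ by straightening all arcs of level $j$ in the $i$th block. Its chord is unchanged.

\begin{proposition}\label{prop:coarse}
For $0\leq a\leq h$ we have $\E\,u(P_a)\leq Cn2^{-a}$. For $0\leq a<b$ we also have
\[
 \sum_{i=1}^N\E\,u(J_{i,a})\leq Cn2^{-a}.
\]
\end{proposition}

\begin{proof}
We pass from $P_{j-1}$ to $P_j$ by deleting at most one vertex from each arc $I$ of level $j$. Its triangle lies in $H(I)$. Throughout this process, each arc $I'$ of level $j$ contributes at most two edges, both contained in $H(I')$. By Lemma~\ref{lem:delete}, the deletion costs at most $2\deg I$ crossing changes.

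The polygon $P_h$ has three or four vertices and is unknotted. Since $n_j\leq2n/2^j$ for $j\leq h$, Lemma~\ref{lem:degree} gives
\[
 \E\,u(P_a)\leq C\sum_{j=a+1}^h n_j\leq Cn2^{-a}.
\]
In a block, the chord may also pierce the triangle, so a deletion costs at most $2\deg I+1$. The polygon $J_{i,b-1}$ is a triangle. Each arc of level less than $b$ lies in at most one block, and the same summation proves the second estimate.
\end{proof}

\section{Blocks and cancellation}\label{sec:blocks}

We now prove Theorem~\ref{thm:blocks} by comparing the polygon and its blocks inside a common grid. Put
\[
 \ell=2^a,\qquad r=\ell^7,\qquad k=\ell^{55},
\]
where $a\geq1$, and assume $n\geq k^2$. In this section all arcs have level $a$.

\subsection{Good arcs}

Divide $\R^3$ into closed cubes of side $r$, and translate the grid by a uniform random vector in $[0,r)^3$, independent of the polygon. Probabilities and expectations now include this choice. Almost surely, all segments between vertices of the polygon cross the walls transversely and avoid the edges of the cubes.

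\begin{definition}\label{def:good}
An arc $I$ is \emph{good} if it belongs to a block and satisfies the following conditions.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
 \item $H(I)$ lies in the interior of a cube $Q$.
 \item $Q$ is disjoint from $H(I')$ for every arc $I'$ outside that block.
 \item $Q$ is disjoint from the chord of that block.
\end{enumerate}
All other arcs are \emph{bad}.
\end{definition}

\begin{lemma}\label{lem:bad}
The expected proportion of bad arcs is at most $C\ell^{-6}$, and
\[
 \E\sum_{I\text{ bad}}\deg I\leq\frac{Cn}{\ell^3}.
\]
\end{lemma}

\begin{proof}
The proportion of arcs belonging to no block is at most $k/n\leq\ell^{-6}$. For an arc $I$ in a block, let $\delta$ be the number of arcs between $I$ and the nearer end of that block.

Given the polygon, $H(I)$ meets a wall with probability at most $3\diam I/r$. By Lemma~\ref{lem:free} and \eqref{eq:moments}, condition \textup{(a)} fails with probability at most $C\ell^{1/2}/r$.

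A cube has diameter less than $2r$. If \textup{(a)} holds and \textup{(b)} fails, then $H(I)$ is within $2r$ of the hull of an arc $I'$ with $d(I,I')\geq\delta+1$. Summing Lemma~\ref{lem:contact} over these arcs bounds the probability by $Cr^3(1+\delta)^{-1/2}$.

If \textup{(a)} holds and \textup{(c)} fails, then the first vertex of $I$ is within $2r$ of the chord. We claim that this has probability at most $Cr(1+\delta)^{-1/2}$. We may assume $\delta\geq4$ and, since $k\leq3n/4$, work with the free walk. Let $Y$ and $Z$ be the displacements of the block before and after this vertex, and let $\theta$ be the angle between them. Computing the area of the triangle with sides $Y$, $Z$, and $Y+Z$ in two ways gives
\[
 |Y|\,|Z|\sin\theta\leq2r\,|Y+Z|,\qquad\text{so}\qquad
 \sin\theta\leq2r\bigl(|Y|^{-1}+|Z|^{-1}\bigr).
\]
The vectors $Y$ and $Z$ are independent and rotation-invariant. Hence $\cos\theta$ is uniform on $[-1,1]$ and independent of their lengths, which gives $\PP^0(\sin\theta\leq x)\leq x$ for $x\geq0$. Each vector is a sum of at least $\delta$ steps, and the claim follows from \eqref{eq:moments}.

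The average of $(1+\delta)^{-1/2}$ over the $k/\ell$ arcs of a block is at most $C(\ell/k)^{1/2}$. The expected proportion of bad arcs is therefore at most
\[
 \ell^{-6}+C\ell^{1/2}r^{-1}+Cr^3(\ell/k)^{1/2}\leq C\ell^{-6}.
\]
Lemma~\ref{lem:degree} and concavity of the cube root now give
\[
 \E\sum_{I\text{ bad}}\deg I\leq C\sum_I\PP(I\text{ is bad})^{1/3}\leq Cn_a\ell^{-2}.
\]
Since $n_a\leq2n/\ell$, this proves the second assertion.
\end{proof}

\subsection{Restoring the arcs one cube at a time}

Call a cube \emph{active} if it contains a good arc, and let $\cA$ be the finite set of active cubes. By Definition~\ref{def:good}\,\textup{(b)}, all arcs whose hulls meet a given active cube belong to one block.

For $\cS\subseteq\cA$, keep the good arcs lying in the cubes of $\cS$ and straighten every other arc. Applied to the whole polygon, this gives a knot $K^{\cS}$. Applied to $J_i$, it gives a knot $J_i^{\cS}$. All these polygons are embedded by Lemma~\ref{lem:free}, and
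\[
 K^\varnothing=P_a,\qquad J_i^\varnothing=J_{i,a}.
\]
We follow the concordance class
\[
 \Delta(\cS)=K^{\cS}-\sum_{i=1}^NJ_i^{\cS}
\]
as cubes are added to $\cS$.

\begin{lemma}\label{lem:restore}
We have $\E\,\|\Delta(\cA)-\Delta(\varnothing)\|\leq Cn/r$.
\end{lemma}

\begin{proof}
The hulls of good arcs avoid the walls. Hence every $K^{\cS}$ meets the walls in the same points as $P_a$. For an active cube $Q$, let $b_Q$ be the number of these points on $\partial Q$.

Suppose $Q\notin\cS$, put $\cS'=\cS\cup\{Q\}$, and let $i$ be the block associated with $Q$. Conditions \textup{(b)} and \textup{(c)} give equalities of oriented tangles
\[
 K^{\cS}\cap Q=J_i^{\cS}\cap Q,\qquad K^{\cS'}\cap Q=J_i^{\cS'}\cap Q.
\]
Passing from $\cS$ to $\cS'$ changes neither knot outside $Q$, and it does not change the knots of the other blocks. Moreover, $b_Q>0$, because $J_i^{\cS}$ has points inside $Q$ and its chord lies outside. Lemma~\ref{lem:exchange} gives
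\[
 \|\Delta(\cS')-\Delta(\cS)\|\leq b_Q+1\leq2b_Q.
\]

Add the active cubes in any order. Each point at which $P_a$ crosses a wall lies on two cubes, so $\|\Delta(\cA)-\Delta(\varnothing)\|$ is at most four times the number of these points. A segment of length $L$ crosses at most $3L/r$ walls in expectation. The expected length of $P_a$ is at most $n\,\E|\xi_1|\leq Cn$, and the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
We obtain $K^{\cA}$ from $K_n$, and $J_i^{\cA}$ from $J_i$, by straightening the bad arcs. Straighten them one at a time, deleting one vertex at a time.

An arc $I$ requires fewer than $\ell$ deletions, and all their triangles lie in $H(I)$. At any stage, at most $\ell\deg I+1$ edges meet $H(I)$, where the extra edge allows for a chord. By Lemma~\ref{lem:delete}, straightening $I$ costs at most $2\ell^2\deg I$ crossing changes. Each bad arc is straightened once in $K_n$ and at most once among the $J_i$. Lemma~\ref{lem:bad} therefore gives
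\[
 \E\,\Bigl\|K_n-\sum_iJ_i-\Delta(\cA)\Bigr\|
 \leq4\ell^2\,\E\sum_{I\text{ bad}}\deg I\leq\frac{Cn}\ell.
\]
By Lemma~\ref{lem:restore} and Proposition~\ref{prop:coarse},
\[
 \E\,\|\Delta(\cA)\|\leq\frac{Cn}r+\E\,u(P_a)+\sum_i\E\,u(J_{i,a})\leq\frac{Cn}\ell.
\]
Adding these two inequalities proves the theorem.
\end{proof}

\subsection{Reversing a block}

For $s<t$, reverse the order of the steps $\xi_{s+1},\ldots,\xi_t$. We call this a \emph{flip} of the path from $X_s$ to $X_t$. It is the inversion move used to sample lattice polygons in \cite{MOS90}. A flip preserves the law of the random polygon and fixes everything outside the path. The new vertices of the path are
\[
 X'_{s+j}=X_s+X_t-X_{t-j},\qquad 0\leq j\leq t-s.
\]
Thus the new path is the image of the old one under the point reflection $x\mapsto X_s+X_t-x$, traversed backward. This reflection reverses the orientation of $\R^3$ and preserves the segment between $X_s$ and $X_t$. Flipping the $i$th block consequently replaces $J_i$ by $-J_i$.

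We use the fact that at most $C_0^m$ oriented knot types have a diagram with at most $m$ crossings, for an absolute constant $C_0>1$ \cite{Wel92}.

\begin{lemma}\label{lem:cancel}
For every block length $k$ with $2\leq k<n$,
\[
 \E\,\Bigl\|\sum_{i=1}^NJ_i\Bigr\|\leq k^2\bigl(C_0^{k^2}n\bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
A generic projection of $J_i$ has at most $\binom{k+1}2\leq k^2$ crossings. Hence $\|J_i\|\leq k^2$, and there are at most $C_0^{k^2}$ possible types.

Flip each block independently with probability $1/2$. This shows that $\sum_iJ_i$ has the same law as $\sum_i\epsilon_iJ_i$, where the $\epsilon_i$ are uniform signs, independent of one another and of the polygon. Condition on the polygon, and let $N_J$ be the number of blocks of type $J$. The sum of their signs has expected absolute value at most $\sqrt{N_J}$. The conditional expectation of the norm is thus at most $k^2\sum_J\sqrt{N_J}$. Apply the Cauchy--Schwarz inequality and $\sum_JN_J\leq n$.
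\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(i)}]
Let $\ell$ be the largest power of two for which $k=\ell^{55}$ satisfies $C_0^{k^2}\leq\sqrt n$. For large $n$ we have
\[
 \ell\geq2,\qquad \ell\geq c(\log n)^{1/110},\qquad k^2\leq C\log n\leq n.
\]
Theorem~\ref{thm:blocks} and Lemma~\ref{lem:cancel} give
\[
 \E\,\|K_n\|\leq\frac{Cn}{\ell}+Cn^{3/4}\log n\leq Cn(\log n)^{-1/110}.\qedhere
\]
\end{proof}

\section{Trefoil summands and lower bounds}\label{sec:lower}

As in \cite{DPS94,Dia95}, the lower bounds come from small knotted arcs that the rest of the polygon avoids. We need linearly many of them, selected by a rule that is invariant under flips. Their number then bounds the Seifert genus, and their handedness controls the signature.

\subsection{Isolated windows}

Let $e_1=(1,0,0)$. Fix a polygonal arc $\gamma$ with unit edges from $-\alpha e_1$ to $\alpha e_1$, whose other points lie in the slab $|x_1|<\alpha$, and which forms a long trefoil when extended along the first axis. Let $m$ be its number of edges. Write $B(z,\rho)$ for the closed ball with center $z$ and radius $\rho$, and choose $\rho$ so that $\gamma$ lies in the interior of $B(0,\rho)$.

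For an integer $T>3\rho$, to be fixed below, the \emph{model path} consists of $T$ steps equal to $e_1$, the steps of $\gamma$, and $T$ more steps equal to $e_1$. Put $w=m+2T$. Divide the polygon into consecutive \emph{windows} of $w$ steps, leaving fewer than $w$ steps over. The middle $m$ steps of a window form its \emph{core}. The \emph{center} of the window is the midpoint of the two endpoints of its core.

Choose $\eta=\eta(T)>0$ so small that the following holds whenever each step of a window is within $\eta$ of the corresponding model step. If $z$ is the center, then the core lies in the interior of $B(z,\rho)$, and the endpoints of the window are at distance at least $T$ from $z$. The window meets $B(z,\rho)$ in a single arc, which is a trefoil arc. After the core is flipped, it meets this ball in a trefoil arc of the opposite handedness.

Call a window \emph{knotted} if its steps are this close to the model, either as they stand or after its core is flipped. This event has positive probability for the free walk in both models.

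A \emph{piece} is either a core or a single edge outside the cores. Its \emph{envelope} is the union of the piece and its flip. For a single edge this is just the edge. If a piece has total length $L$, then its envelope lies within distance $L$ of either endpoint.

\begin{definition}\label{def:isolated}
Let $W$ be a window with center $z$. A piece outside $W$ \emph{obstructs} $W$ if its envelope meets $B(z,3\rho)$. The window is \emph{isolated} if it is knotted and no piece obstructs it.
\end{definition}

Let $\cI$ be the set of isolated windows. Flipping a core preserves all centers and envelopes, as well as the set of knotted windows. It therefore preserves $\cI$.

\begin{proposition}\label{prop:isolated}
For a sufficiently large fixed $T$, there is $c>0$ such that $\PP(|\cI|\geq cn)\to1$.
\end{proposition}

\begin{proof}
First consider the two-sided infinite free walk, divided into windows. Condition on the steps of one window $W$. Take a piece separated from $W$ by $d$ steps, and let $L$ be its total length. For the piece to obstruct $W$, the sum of the intervening steps must lie in a specified ball of radius $3\rho+L$. The piece has at most $m$ steps, so \eqref{eq:density} bounds the conditional probability by
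\begin{equation}\label{eq:obstruct}
 C(1+d)^{-3/2},
\end{equation}
where $C$ is independent of $T$. If $W$ is knotted, the same probability is also at most
\[
 \PP^0\bigl(|S_d|+L\geq T-3\rho\bigr),
\]
which tends to zero as $T\to\infty$ for each fixed $d$. There are at most two pieces for each $d$, and \eqref{eq:obstruct} is summable. We can therefore fix $T$ so that a knotted window is obstructed with conditional probability at most $1/2$. A window of the free walk is then isolated with some probability $p>0$.

For a positive integer $D$, call a window \emph{$D$-isolated} if it is knotted and is not obstructed by any piece separated from it by at most $D$ steps. In the free walk, these events form a stationary sequence with finite-range dependence, and each has probability at least $p$. Consider the windows between steps $n/4$ and $n/2$. By Chebyshev's inequality, at least $pn/(5w)$ of them are $D$-isolated with probability tending to one. For fixed $D$ and large $n$, this event depends on at most $3n/4$ steps. Lemma~\ref{lem:free}, applied to its complement, gives the same conclusion for the polygon.

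In the polygon, measure the separation of a piece from a window in the shorter direction. The window, the piece, and the intervening path have at most $n/2+2w\leq3n/4$ steps. By Lemma~\ref{lem:free} and \eqref{eq:obstruct}, the expected number of windows obstructed at separation greater than $D$ is at most $CnD^{-1/2}$. Markov's inequality now gives
\[
 \limsup_{n\to\infty}\PP\Bigl(|\cI|<\frac{pn}{10w}\Bigr)\leq\frac{Cw}{p}\,D^{-1/2}.
\]
The left side does not depend on $D$, so it is zero.
\end{proof}

\subsection{Seifert genus, signature, and unknotting number}

We use three classical facts. The Seifert genus and the signature $\sigma$ are additive under connected sum. The signature satisfies $|\sigma(K)|\leq2g_4(K)$, and the two trefoils have signatures $\pm2$; see \cite[Chapters~2 and~8]{Lic97}. Finally, $u(K)\geq\dim H_1(\Sigma_2(K);\mathbb F_3)$, where $\Sigma_2(K)$ is the double branched cover \cite{Wen37}.

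\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(ii)} and \textup{(iii)}]
The balls $B(z,\rho)$ of different isolated windows are disjoint. Otherwise, the core of one would lie within $3\rho$ of the center of the other. Each ball meets the polygon in a single trefoil arc. Hence $K_n$ has at least $|\cI|$ trefoil summands, and $g_3(K_n)\geq|\cI|$. Proposition~\ref{prop:isolated} proves \textup{(ii)}.

Flip each core independently with probability $1/2$. This preserves the law of the polygon and the set $\cI$. Condition on the original polygon and on the choices made for the windows outside $\cI$. The remaining flips change only the handedness of the trefoil summands. The resulting signature is thus a constant plus a sum of $|\cI|$ independent uniform elements of $\{-2,2\}$. When $\cI$ is nonempty, each value has probability at most $|\cI|^{-1/2}$, and at most $t+1$ possible values lie in $[-2t,2t]$. Therefore
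\[
 \PP\bigl(g_4(K_n)\leq t\bigr)\leq\frac{t+1}{\sqrt{cn}}+\PP(|\cI|<cn).
\]
This proves \textup{(iii)}, and $t=0$ gives the assertion about sliceness.

Since the ratio of the genera is at most one, parts \textup{(i)} and \textup{(ii)} give
\[
 \E\left[\frac{g_4(K_n)}{g_3(K_n)}\right]
 \leq\PP\bigl(g_3(K_n)<cn\bigr)+\frac{\E\,g_4(K_n)}{cn}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unknotting}]
The upper bound is Proposition~\ref{prop:coarse} with $a=0$. Each trefoil summand contributes a direct summand $\Z/3$ to $H_1(\Sigma_2(K_n);\Z)$. Hence $u(K_n)\geq|\cI|$, and Proposition~\ref{prop:isolated} gives the lower bound.
\end{proof}

\section{Diagrams and the stable slice genus}\label{sec:stable}

We turn to arbitrary knots. Planarity gives a deterministic counterpart of Theorem~\ref{thm:blocks}, from which Theorem~\ref{thm:stable} follows by subadditivity.

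We use the following theorem of Lipton--Tarjan \cite[Theorem~2]{LT80}. If $1\leq r\leq n$, then every planar graph with $n$ vertices has a set of at most $Cn/\sqrt r$ vertices whose removal leaves components with at most $r$ vertices.

\begin{lemma}\label{lem:planar}
Let $K$ have a diagram with $n$ crossings, and let $1\leq r\leq n$. There is a connected sum $K'$ of at most $n$ knots, each with at most $r$ crossings, such that $\|K-K'\|\leq Cn/\sqrt r$.
\end{lemma}

\begin{proof}
Regard the diagram as a four-valent planar graph, and mark every edge incident to the separating set. There are $s\leq Cn/\sqrt r$ marked edges. The graph formed by all vertices and the unmarked edges has components with at most $r$ vertices. Choose disjoint regular neighborhoods of these components in the plane. Their boundary circles meet the diagram in $2s$ points.

Each circle has algebraic intersection zero with the oriented diagram. If it meets the diagram, it therefore has two consecutive intersection points of opposite sign. A saddle move along the arc between them removes both points and creates no crossing. After $s$ such moves, the diagram is disjoint from all the circles. Each of its connected pieces then has at most $r$ crossings, and the link has at most $s+1$ components.

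As long as two different link components cross, take the oriented resolution of one such crossing. This is a saddle move that merges the two components. We obtain a disjoint union of knot diagrams, each with at most $r$ crossings, of which at most $n$ are nontrivial. Join them by saddle moves into their connected sum $K'$. Every move in this paragraph lowers the number of components by one, so there are at most $s$ of them. Equation~\eqref{eq:saddles} gives $\|K-K'\|\leq s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Subadditivity of $g_4$ implies that $\gst$ is a homogeneous seminorm with $\gst\leq g_4$. Thus $\phi=g_4-\gst$ is nonnegative and satisfies
\begin{equation}\label{eq:lipschitz}
 |\phi(K)-\phi(K')|\leq2\|K-K'\|.
\end{equation}

Fix positive integers $r$ and $R$. Let $L_1,\ldots,L_M$ be the oriented knots with at most $r$ crossings, so that $\|L_i\|\leq r$. Let $\mathcal F$ be the finite set of sums $\sum_ib_iL_i$ with integers $0\leq b_i\leq R$.

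Suppose that $K$ has a diagram with $n\geq r$ crossings. By Lemma~\ref{lem:planar}, it is within $Cn/\sqrt r$ of a sum $\sum_ia_iL_i$ with $0\leq a_i\leq n$. Put
\[
 q=\lceil n/R\rceil,\qquad L=\sum_i\lfloor a_i/q\rfloor L_i\in\mathcal F.
\]
Then $\|K-qL\|\leq Cn/\sqrt r+Mrq$. By \eqref{eq:lipschitz},
\[
 \frac{\phi(K)}n\leq\frac{2C}{\sqrt r}+\frac{2Mrq}n+\frac1n\max_{L\in\mathcal F}\phi(qL).
\]
The right side is independent of $K$. For each fixed $L$, the definition of $\gst$ gives $\phi(qL)=o(q)$. Since $\mathcal F$ is finite, the right side tends to $2C/\sqrt r+2Mr/R$ as $n\to\infty$. Choosing first $r$ and then $R$ large makes this limit smaller than $\varepsilon$.
\end{proof}

\section{Examples}\label{sec:examples}

The first example carries out the cancellation in a case where both genera can be computed exactly. The second explains why a flip must reverse the orientation of the knot as well as that of space. The third concerns the error term in Theorem~\ref{thm:stable}.

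\subsection{A row of trefoils}

Place $N$ translates of the arc $\gamma$ from Section~\ref{sec:lower} end to end along the first axis. Close them by an unknotted path outside a cylinder containing them, using $O(N)$ unit edges. The result is the connected sum of $N$ trefoils of the same handedness, and $g_4=g_3=N$. Thus Theorem~\ref{thm:main}\,\textup{(i)} has no analogue valid for every polygon.

Now flip $j$ of the copies. The Seifert genus is still $N$, but the concordance class is $N-2j$ times that of a trefoil. The signature bound gives
\[
 g_4=|N-2j|.
\]
The average slice genus over all $2^N$ choices is asymptotic to $\sqrt{2N/\pi}$.

\subsection{Mirror images and inverses}

Livingston \cite{Liv83} constructs knots $J$ that are not concordant to their reverses. For such a knot, the connected sum of $J$ and its mirror image, with the orientation inherited from $J$, is not slice. Hence mirror symmetry alone does not give the cancellation in Lemma~\ref{lem:cancel}. For instance, choosing independent crossing signs on a fixed projection makes each summand in Lemma~\ref{lem:planar} as likely as its mirror image, but supplies no symmetry taking it to its inverse. In a random polygon, the flip of a block supplies exactly this symmetry.

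\subsection{Amphichiral knots}

A negative amphichiral knot satisfies $K=-K$, so $2K$ is slice and $\gst(K)=0$. Miller \cite{Mil22} shows that such knots can have arbitrarily large slice genus. The term $\varepsilon n$ in Theorem~\ref{thm:stable} therefore cannot be replaced by a constant. In the other direction, the theorem shows that along any sequence of these knots with $g_4\to\infty$, the ratio of the slice genus to the crossing number tends to zero.

\end{document}
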